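\documentclass[11pt, oneside]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Orthonormal Strichartz estimate for higher order Schr\"odinger equations without spectral assumptions}
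\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine which orthonormal Strichartz estimates for $(-\Delta)^m$ remain true for $H=(-\Delta)^m+V$ on $\R^d$, assuming only $|V(x)|\lesssim\langle x\rangle^{-2m-\epsilon}$. The order and the dimension are arbitrary, and $H$ may have positive eigenvalues, zero eigenvalues and zero resonances. The answer is a necessary and sufficient condition on the decay rates of the solutions to $H\phi=0$. In particular, the free and perturbed estimates are equivalent for all such $V$ exactly when $d=1$ or $d\ge 6m$. The proof rests on a scale invariant Kato smoothing estimate, which holds for every type of threshold singularity and is obtained without resolvent expansions.
\end{abstract}

\section{Introduction}
In this paper we continue the study, begun by Hoshiya \cite{Ho1}, \cite{Ho2}, of the orthonormal Strichartz estimates with very short range potentials. Let $d,m\in\N$, $H_0=(-\Delta)^m$ and $H=H_0+V$ on $L^2(\R^d)$, where $V$ is real-valued, measurable and
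\begin{align}
|V(x)|\lesssim\langle x\rangle^{-2m-\epsilon}\label{V}
\end{align}
for some $\epsilon>0$. We may take $\epsilon<1/4$. We call $(q,r)$ admissible if $2\le q<\infty$, $2<r<\infty$ and $d/2=d/r+2m/q$. The estimates in question are
\begin{align}
\left\|\sum_{n=0}^\infty\nu_n|e^{-itH}P_{\ac}(H)f_n|^2\right\|_{L^{q/2}_tL^{r/2}_x}\lesssim\|\nu_n\|_{\ell^\beta}\label{OS}
\end{align}
for all orthonormal systems $\{f_n\}$ in $L^2$. The case $\beta=1$ is the ordinary Strichartz estimate.

For $V=0$ these inequalities originate in Frank-Lewin-Lieb-Seiringer \cite{FLLS}, and they were extended in \cite{FS}, \cite{BHLNS} and \cite{BLN}. The critical exponent $\beta=q/2$ was reached recently, see \cite{HT}, \cite{FLL} and \cite{GHT} for $m=1$ and \cite{G} for $m\ge2$. For $d\ge3$ and $q>2$, these works show that the free estimate holds if and only if
\begin{align}
\beta\le\beta^*\quad\text{when }\ \frac1r>\frac{d-1}{dq},\qquad\quad
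\beta\le\frac q2\quad\text{when }\ \frac1r<\frac{d-1}{dq}.\label{free}
\end{align}
Here $d/(2\beta^*)=1/q+d/r$. For $V\neq0$, Theorem 1.1 in \cite{Ho2} gives (\ref{OS}) with $\beta=\beta^*$ and $\beta<q/2$ respectively under three further assumptions: $m<d/2$, $H$ has no positive eigenvalues, and zero is neither an eigenvalue nor a resonance. Combined with \cite{G}, the same proof gives $\beta=q/2$. The three assumptions come from the smoothing estimates of Mizutani-Yao \cite{MY}. The last two can fail for $V\in C_0^\infty$ (see \cite{FSWY} for positive eigenvalues when $m>1$).

We remove all three assumptions. To state the result, we define the set of decay rates of zero energy solutions:
\[K(H)=\Big\{\kappa>0\ \Big|\ 0<\limsup_{|x|\to\infty}|x|^{\kappa}|\phi(x)|<\infty\ \text{ for some }\phi\in L^2_{loc}\text{ with }H\phi=0\Big\}.\]
We will see that $K(H)$ is a finite set of integers, none smaller than $d-2m$. The rates $\kappa\le d/2$ come from resonances and the rates $\kappa>d/2$ from eigenfunctions. Under the assumptions of \cite{Ho2}, $K(H)$ is empty.

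\begin{thm}\label{main}
Assume (\ref{V}). Let $(q,r)$ be admissible and $1\le\beta<\infty$. Then (\ref{OS}) holds if and only if all of the following are satisfied.
\begin{enumerate}
\item[(1)] The estimate (\ref{OS}) holds for $H_0$ with the same $q,r,\beta$.
\item[(2)] $K(H)\cap[d/r,\,d/r')=\emptyset$.
\item[(3)] If $\beta=q/2>1$, then also $d/r'\notin K(H)$.
\end{enumerate}
\end{thm}
Thus positive eigenvalues are never an obstruction, and neither are zero energy solutions which do not decay. Inserting (\ref{free}), we get explicit ranges.

\begin{corollary}\label{explicit}
Assume (\ref{V}) and $d\ge3$. Let $(q,r)$ be admissible with $q>2$ and $K(H)\cap[d/r,d/r')=\emptyset$.
\begin{enumerate}
\item[(1)] If $1/r>(d-1)/(dq)$, then (\ref{OS}) holds exactly for $\beta\le\beta^*$.
\item[(2)] If $1/r<(d-1)/(dq)$, then (\ref{OS}) holds exactly for $\beta\le q/2$ when $d/r'\notin K(H)$, and exactly for $\beta<q/2$ when $d/r'\in K(H)$.
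\end{enumerate}
\end{corollary}
Our next result identifies the dimensions in which no condition on the spectrum is needed.

\begin{corollary}\label{all}
If $d=1$ or $d\ge6m$, then (\ref{OS}) is equivalent to the corresponding free estimate for every $V$ satisfying (\ref{V}), every admissible pair and every $\beta$. If $2\le d<6m$, this equivalence fails for some $V\in C_0^\infty$, some admissible pair and $\beta=1$.
\end{corollary}

\begin{remark}
Let $m=1$. If $d=3$, the free estimates survive exactly for $r<3$ in the presence of a resonance, and exactly for $r\le3$ if $\min K(H)=2$. If $d=2$, all of them survive unless there is a $p$-wave resonance ($1\in K(H)$), and in that case none does. The exponent $2m$ in (\ref{V}) cannot be lowered in general, by the counterexamples in \cite{GVV} for $m=1$. We do not treat $r=\infty$ or fractional $m$.
\end{remark}

The closest earlier results which allow threshold singularities concern the $L^p$-boundedness of the wave operators $W_\pm$. See \cite{Y}, \cite{GG} and \cite{CMY} for $m=1$. For $m\ge2$, see \cite{EG} for the regular case, \cite{EGL} for zero eigenvalues, and \cite{CSWY1}, \cite{CSWY2} for all types of singularities in low dimensions. If $W_+$ is bounded on $L^r$, the intertwining property and the Marcinkiewicz-Zygmund theorem transfer the free estimate to $H$. So, for the potentials and exponents covered there, the sufficiency part of Theorem \ref{main} follows from these papers, and thresholds such as $r=3$ above or $r=d/(2m)$ for $d>4m$ already appear in them. To our knowledge they all need faster decay than (\ref{V}), some smoothness in high dimensions, and the absence of positive eigenvalues. For $m=1$, Huang-Sogge \cite{HS} proved the ordinary Strichartz estimates for the high energy part with no condition at zero. We are not aware of an earlier characterization under (\ref{V}) alone, even for $m=\beta=1$. The sources of the methods we use are indicated in each section.

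The rest of the paper is arranged in the following way. In Section 2, we study zero energy solutions and prove a smoothing estimate valid for all $V$ satisfying (\ref{V}). In Section 3, we prove Theorem \ref{main} and Corollary \ref{all}. In Appendix A, we recall the proof of a weighted estimate for the polyharmonic equation.

\subsubsection*{\textbf{Notations}}
\begin{itemize}
\item $\|\cdot\|_p$ is the $L^p$ norm, $L^2_\gamma=\langle x\rangle^{-\gamma}L^2$, and $W^{k,p}$ is the Sobolev space. We fix $s=3/4$ and $a=2m-1/4$.
\item $B_R=\{|x|<R\}$ and $A_R=\{R/2<|x|<R\}$. We fix $\chi\in C_0^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$ and set $\chi_R=\chi(\cdot/R)$.
\item $D_Rf(x)=R^{d/2}f(Rx)$, and $H_R=R^{2m}D_RHD_R^{-1}=H_0+V_R$ with $V_R(x)=R^{2m}V(Rx)$.
\item $P_{\ac}$ and $P_{\pp}$ are the projections onto the absolutely continuous and pure point subspaces of $H$.
\item $\fS^\alpha$ is the Schatten class. The $\fS^\infty$ norm means the operator norm.
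\end{itemize}

\section{Zero energy solutions and Kato smoothing estimate}
In this section, we prove a smoothing estimate on each dyadic energy interval. Threshold singularities are usually treated by expanding the resolvent as in \cite{JK}, which costs decay of $V$. We use instead a compactness argument for $H_R$ as $R\to\infty$. It is suggested by the fact that scaled short range potentials converge to point interactions \cite{AH}. The limit need not be free, but it is dilation invariant, and hence it has no nonzero eigenvalues. In the first subsection, we prepare the elliptic estimates, following the weighted theory of \cite{Ko} and \cite{LM}. In the second subsection, we estimate the resolvent.

By (\ref{V}) we have, uniformly in $R>0$,
\begin{align}
|V_R(x)|\lesssim(|x|+R^{-1})^{-2m}\langle Rx\rangle^{-\epsilon}.\label{VR}
\end{align}
Let $\Omega'\Subset\Omega$ be bounded open sets and $P=H_0+U$ with $|U|\lesssim1$ on $\Omega$. The standard interior estimates give
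\begin{align}
\|u\|_{W^{2m,2}(\Omega')}\lesssim\|u\|_{L^2(\Omega)}+\|Pu\|_{L^2(\Omega)},\qquad
\|u\|_{C^{2m-1}(\Omega')}\lesssim\sum_{j=0}^{j_0}\|P^ju\|_{L^2(\Omega)}\label{int}
\end{align}
for some $j_0=j_0(d,m)\ge1$. The second one follows by iterating the interior $W^{2m,p}$ estimate and the Sobolev embedding until $p>d$. Rescaling the first one and using (\ref{VR}), we obtain for $P=H_0$ or $H_R$, uniformly in $\rho,R>0$,
\begin{align}
\|[H_0,\chi_\rho]u\|_2\lesssim\rho^{-2m}\|u\|_{L^2(\rho/2<|x|<3\rho)}+\|Pu\|_{L^2(\rho/2<|x|<3\rho)}.\label{comm}
\end{align}

\subsection{\textbf{Zero energy solutions}}
Set $M=d/2+\Z$ and $X_\gamma=|x|^\gamma L^2$. Note that $a\notin M$. For $\mu\in M$, let $\cP_\mu$ be the space of solutions to $H_0\Phi=0$ in $\R^d\setminus\{0\}$ of the form
\[\Phi(x)=|x|^{\mu-d/2}\big(\Theta_0(x/|x|)+\Theta_1(x/|x|)\log|x|\big).\]
The next lemma is classical. See Appendix A for a proof.

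\begin{lemma}[\cite{Ko}, \cite{LM}]\label{kon}
\begin{enumerate}
\item[(1)] $\dim\cP_\mu<\infty$. If $\mu<d/2$ and $0\neq\Phi\in\cP_\mu$, then $\Theta_1=0$ and $\mu\le2m-d/2$.
\item[(2)] If $\gamma\notin M$ and $f\in X_{\gamma-2m}$, then $H_0u=f$ in $\R^d\setminus\{0\}$ has a unique solution $u=\mathcal G_\gamma f\in X_\gamma$, and $\|u\|_{X_\gamma}\lesssim\|f\|_{X_{\gamma-2m}}$.
\item[(3)] If also $f\in X_{\gamma'-2m}$ with $\gamma'<\gamma$, $\gamma'\notin M$, then $\mathcal G_\gamma f-\mathcal G_{\gamma'}f\in\bigoplus_{\gamma'<\mu<\gamma}\cP_\mu$.
\end{enumerate}
\end{lemma}

For a solution to $H\phi=0$, define its order by $\mu(\phi)=\inf\{\gamma\mid\phi\in L^2_{-\gamma}\}\in[-\infty,\infty]$.

\begin{lemma}\label{asym}
If $\mu=\mu(\phi)$ is finite, then $\mu\in M$ and there is a unique $\Phi\in\cP_\mu$ such that $\|\phi-\Phi\|_{L^2(A_\rho)}\lesssim\rho^{\mu-\epsilon/2}$ for $\rho\ge1$. Moreover $\Phi\neq0$.
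\end{lemma}
\begin{proof}
Take $\gamma\in(\mu,\mu+\epsilon/2)$ with $\gamma,\gamma-\epsilon\notin M$. The function
\[f=H_0((1-\chi)\phi)=-(1-\chi)V\phi-[H_0,\chi]\phi\]
lies in $X_{\gamma-2m}\cap X_{\gamma-\epsilon-2m}$. Hence $(1-\chi)\phi=\mathcal G_\gamma f=\mathcal G_{\gamma-\epsilon}f+\Phi$, where $\Phi=0$ or $\Phi\in\cP_{\mu'}$ for the only point $\mu'$ of $M\cap(\gamma-\epsilon,\gamma)$. Since $\gamma-\epsilon<\mu-\epsilon/2$, the definition of $\mu$ forces $\Phi\neq0$ and $\mu'=\mu$. The uniqueness is clear from the form of $\Phi$.
\end{proof}
We call $\Phi$ the leading term of $\phi$. If $-\infty<\mu=\mu(\phi)<d/2$, it is homogeneous. Together with the rescaled form of (\ref{int}), this gives
\begin{align}
\|\phi\|_{L^2(A_\rho)}\approx\rho^\mu\quad\text{for large }\rho,\qquad|\phi(x)|\lesssim\langle x\rangle^{\mu-d/2}.\label{size}
\end{align}
If $\mu(\phi)=-\infty$, then $\phi$ decays faster than any power. Set $\cN=\{\phi\in L^2_{-a}\mid H\phi=0\}$. Since $2m-d/2<a$, we conclude that
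\begin{align}
K(H)=\{d/2-\mu(\phi)\mid\phi\in\cN,\ -\infty<\mu(\phi)<d/2\}\subset\{\kappa\in\N\mid\kappa\ge d-2m\}.\label{K}
\end{align}

\begin{lemma}\label{fred}
$\cN$ is finite dimensional. There are $R_0\ge1$ and a bounded linear map $\Pi:L^2(B_{R_0})\to\cN$ such that $\Pi\phi=\phi$ on $\cN$ and
\[\|u-\Pi u\|_{L^2_{-a}}\lesssim\|Hu\|_{L^2_{2m-a}}\quad\text{for all }u\in W^{2m,2}_{loc}\cap L^2_{-a}.\]
\end{lemma}
\begin{proof}
Lemma \ref{kon} (2) for $(1-\chi)u$ and (\ref{comm}) give
\[\|u\|_{L^2_{-a}}\lesssim\|Hu\|_{L^2_{2m-a}}+\|u\|_{L^2_{-a-\epsilon}}.\]
Suppose $u_n$ is bounded in $L^2_{-a}$ and $Hu_n\to0$ in $L^2_{2m-a}$. By (\ref{int}) and Rellich's theorem, a subsequence converges in $L^2_{-a-\epsilon}$, hence in $L^2_{-a}$, to an element of $\cN$. In particular $\dim\cN<\infty$. So the restriction to $B_{R_0}$ is injective on $\cN$ for large $R_0$, and we define $\Pi$ by the orthogonal projection in $L^2(B_{R_0})$. If the estimate failed, we would have a sequence as above with $\Pi u_n=0$ and $\|u_n\|_{L^2_{-a}}=1$. Its limit would be a nonzero element of $\cN\cap\ker\Pi$, which is impossible.
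\end{proof}

Let $\cN_0=\{\phi\in\cN\mid\mu(\phi)\le0\}$. By (\ref{size}),
\begin{align}
\sup_{\rho\ge1}\|\phi\|_{L^2(A_\rho)}\lesssim\|\phi\|_{L^2(B_{R_0})}\quad\text{for }\phi\in\cN_0.\label{N0}
\end{align}
For each $\mu\in M\cap(0,a)$, choose a complement $\cN_\mu$ of $\{\phi\in\cN\mid\mu(\phi)<\mu\}$ in $\{\phi\in\cN\mid\mu(\phi)\le\mu\}$. Then $\cN=\cN_0\oplus\cN_+$ with $\cN_+=\bigoplus_{\mu>0}\cN_\mu$, and we split $\Pi=\Pi_0+\Pi_+$ accordingly. Let $\mu_+$ be the least $\mu>0$ with $\cN_\mu\neq\{0\}$, or $\mu_+=a$ if there is none. We always have $\mu_+\ge1/2$.

Taking the leading term on each $\cN_\mu$, we get an injective linear map $L:\cN_+\to\cP:=\bigoplus_{\mu_+\le\mu<a}\cP_\mu$. We give $\cP$ the norm of $L^2(A_1)$. On $\cP_\mu$ we have
\begin{align}
D_\rho=\rho^\mu(1+Z\log\rho),\qquad Z\Phi=|x|^{\mu-d/2}\Theta_1,\qquad Z^2=0.\label{dil}
\end{align}
Thus $\sum_\mu\rho^\mu\|L\phi_\mu\|_{\cP}\lesssim(1+\log\rho)\|D_\rho L\phi\|_{\cP}$ for $\phi=\sum\phi_\mu\in\cN_+$ and $\rho\ge1$. Then Lemma \ref{asym} yields
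\begin{align}
\|\phi-L\phi\|_{L^2(A_\rho)}\lesssim\rho^{-\epsilon/4}\|D_\rho L\phi\|_{\cP}=\rho^{-\epsilon/4}\|L\phi\|_{L^2(A_\rho)}\quad\text{for }\phi\in\cN_+,\ \rho\ge1.\label{N+}
\end{align}
The next proposition says that a function of low energy can concentrate only along $\cN_0$.

\begin{proposition}\label{key}
Set $N_R(u)=\|u\|_{L^2(B_{3R})}+R^{2m}\|Hu\|_{L^2(B_{3R})}$. There is $R_1\ge2R_0$ such that, for each $\sigma\in(0,\mu_+)$, the following hold uniformly in $R\ge R_1$, $1\le\rho\le R$ and $u\in W^{2m,2}_{loc}$:
\begin{align}
\|u-\Pi u\|_{L^2(B_\rho)}&\lesssim(\rho/R)^aN_R(u),\label{k1}\\
\|D_RL\Pi_+u\|_{\cP}&\lesssim N_R(u),\label{k2}\\
\|u-\Pi_0u\|_{L^2(B_\rho)}&\lesssim(\rho/R)^\sigma N_R(u).\label{k3}
\end{align}
\end{proposition}
\begin{proof}
By (\ref{comm}) and $a<2m$, $\|H(\chi_Ru)\|_{L^2_{2m-a}}\lesssim R^{-a}N_R(u)$. Since $\Pi(\chi_Ru)=\Pi u$, Lemma \ref{fred} gives (\ref{k1}). In particular $\|\Pi u\|_{L^2(B_R)}\lesssim N_R(u)$. By (\ref{N0}), $\|\Pi_0u\|_{L^2(A_R)}\lesssim\|\Pi u\|_{L^2(B_{R_0})}$. So $\phi=\Pi_+u$ satisfies $\|\phi\|_{L^2(A_R)}\lesssim N_R(u)$, and (\ref{k2}) follows from (\ref{N+}) if $R_1$ is large. By (\ref{N+}), (\ref{dil}) and (\ref{k2}),
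\[\|\phi\|_{L^2(A_\rho)}\lesssim\|D_{\rho/R}D_RL\phi\|_{\cP}\lesssim(\rho/R)^\sigma N_R(u),\qquad\|\phi\|_{L^2(B_1)}\lesssim\|L\phi\|_{\cP}\lesssim R^{-\sigma}N_R(u).\]
Summing over dyadic annuli and adding (\ref{k1}), we get (\ref{k3}).
\end{proof}

The space $\Lambda$ below plays the role of a boundary condition at the origin for the limit of $H_R$.

\begin{lemma}\label{lag}
As $R\to\infty$, the subspaces $D_RL\cN_+$ converge to a subspace $\Lambda$ in the Grassmannian of $\cP$, and the following hold.
\begin{enumerate}
\item[(1)] If $R_n\to\infty$, $\phi_n\in\cN_+$ and $D_{R_n}L\phi_n\to\Phi$, then $\Phi\in\Lambda$ and $D_{R_n}\phi_n\to\Phi$ in $L^2_{loc}(\R^d\setminus\{0\})$.
\item[(2)] $D_\tau\Lambda=\Lambda$ for all $\tau>0$.
\item[(3)] $\langle[H_0,\chi_\rho]\Phi,\Psi\rangle=0$ for all $\Phi,\Psi\in\Lambda$ and $\rho>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $L\cN_+$ is a direct sum of subspaces of the $\cP_\mu$, (\ref{dil}) shows $D_RL\cN_+=(1+Z\log R)L\cN_+$. The Pl\"ucker coordinates of this space are polynomials in $\log R$, so they converge in the projective space. Hence $\Lambda$ exists. Now (1) follows from (\ref{N+}) with $\rho=\tau R_n$ for each fixed $\tau>0$, and (2) follows from $D_\tau D_R=D_{\tau R}$.

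For (3), use (1) to write $\Phi,\Psi$ as limits in $L^2_{loc}(\R^d\setminus\{0\})$ of functions $\Phi_n,\Psi_n$ annihilated by $H_{R_n}$ on $\R^d$. Then
\[\langle[H_0,\chi_\rho]\Phi_n,\Psi_n\rangle=\langle H_{R_n}(\chi_\rho\Phi_n),\Psi_n\rangle=0.\]
By (\ref{comm}), $[H_0,\chi_\rho]\Phi_n$ converges weakly in $L^2$ to $[H_0,\chi_\rho]\Phi$, so we can pass to the limit.
\end{proof}

\subsection{\textbf{Kato smoothing estimate}}
We recall the short range theory at positive energies and the local form of Kato's theorem.

\begin{thm}[\cite{Ag}, Chapter XIV of \cite{Hor}]\label{agmon}
\begin{enumerate}
\item[(1)] $(H_0-z)^{-1}:L^2_s\to L^2_{-s}$ extends norm continuously from $\im z>0$ to $\{\im z\ge0\}\setminus\{0\}$.
\item[(2)] Let $\lambda>0$, $\gamma>1/2$ and $g\in L^2_\gamma$. If $\im\langle(H_0-\lambda-i0)^{-1}g,g\rangle=0$, then $\hat g=0$ on $\{|\xi|^{2m}=\lambda\}$ and $(H_0-\lambda-i0)^{-1}g\in L^2_{\gamma-1}$.
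\item[(3)] $H$ has no singular continuous spectrum. Its nonzero eigenvalues have finite multiplicity and do not accumulate in $\R\setminus\{0\}$. The eigenfunctions for positive eigenvalues belong to $L^2_\gamma$ for all $\gamma$.
\end{enumerate}
\end{thm}

\begin{thm}[Section XIII.7 of \cite{ReS}]\label{kato}
Let $A$ be bounded and $I$ be an interval. If $\|A(H-z)^{-1}A^*\|\le C$ for $\re z\in I$ and all small $\im z>0$, then $\|Ae^{-itH}1_I(H)f\|^2_{L^2_tL^2_x}\lesssim C\|f\|_2^2$ with an absolute implicit constant.
\end{thm}

The following is the main estimate of this section. Nothing is assumed about $K(H)$.

\begin{thm}\label{lap}
Assume (\ref{V}). There is a compact interval $J\subset(0,\infty)$ such that
\[\big\|\langle|z|^{\frac1{2m}}x\rangle^{-s}(H-z)^{-1}\langle|z|^{\frac1{2m}}x\rangle^{-s}\big\|_{L^2\to L^2}\lesssim|z|^{-1}\]
for all $z\in\C\setminus\R$ with $|z|\notin J$.
\end{thm}
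\begin{proof}
By scaling and conjugation, it suffices to bound $(H_R-z)^{-1}:L^2_s\to L^2_{-s}$ uniformly for $|z|=1$, $\im z>0$ and all sufficiently small or large $R$. For $R\le1$ we have $\|\langle x\rangle^{2s}V_R\|_\infty\lesssim R^{2m-2s}$, so small $R$ is covered by Theorem \ref{agmon} (1) and the Neumann series.

Suppose the bound fails for large $R$. Then there are $R_n\to\infty$, $z_n\to z$ with $|z_n|=1$, $\im z_n>0$, and $u_n\in W^{2m,2}$ such that
\[\|u_n\|_{L^2_{-s}}=1,\qquad f_n:=(H_{R_n}-z_n)u_n\to0\ \text{ in }L^2_s.\]
We pass to subsequences freely.

\noindent(step1) We first take the limit away from the origin. By (\ref{VR}) and (\ref{int}), $u_n\to u$ in $W^{2m-1,2}_{loc}(\R^d\setminus\{0\})$, where $u$ is smooth and $H_0u=zu$ in $\R^d\setminus\{0\}$. Since $\|(1-\chi)V_{R_n}u_n\|_{L^2_s}\lesssim R_n^{-\epsilon}$,
\[g_n:=(H_0-z_n)(1-\chi)u_n=(1-\chi)(f_n-V_{R_n}u_n)-[H_0,\chi]u_n\]
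converges in $L^2_s$ to $g=-[H_0,\chi]u\in C_0^\infty$. Hence $(1-\chi)u_n\to(1-\chi)u=(H_0-z-i0)^{-1}g$ in $L^2_{-s}$. This limit is a Schwartz function. That is clear if $z\neq1$. If $z=1$, we use
\[0\le\im\langle(H_0-z_n)^{-1}g_n,g_n\rangle=\im z_n\|(1-\chi)u_n\|_2^2\le\im z_n\|u_n\|_2^2\le|\langle f_n,u_n\rangle|\to0.\]
By Theorem \ref{agmon} (2), $\hat g$ vanishes on the unit sphere, so $\hat g/(|\xi|^{2m}-1)$ is a Schwartz function.

\noindent(step2) Next we show that no mass is lost at the origin. Set $U_n=D_{R_n}^{-1}u_n$, $\phi_n=\Pi_0U_n$ and $\Psi_n=D_{R_n}\phi_n$. We have $N_{R_n}(U_n)\lesssim1$, so (\ref{k3}) gives
\begin{align}
\|u_n-\Psi_n\|_{L^2(B_\rho)}\lesssim\rho^{1/3}\quad\text{for }R_n^{-1}\le\rho\le1.\label{nc}
\end{align}
In particular $\|\phi_n\|_{L^2(B_{R_n})}=\|\Psi_n\|_{L^2(B_1)}\lesssim1$. Thus $\phi_n\to\phi$ in $\cN_0$, and $\phi\in L^2$ by Fatou's lemma. For each $\tau>0$, (\ref{N0}) gives
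\[\|\Psi_n\|_{L^2(A_\tau)}\lesssim\|\phi\|_{L^2(A_{\tau R_n})}+\|\phi_n-\phi\|_{L^2(B_{R_0})}\to0.\]
So $\Psi_n\to0$ in $L^2_{loc}(\R^d\setminus\{0\})$. This and (\ref{nc}) imply $\langle u_n-\Psi_n,\chi_{1/2}\Psi_n\rangle\to0$. Using $H_{R_n}\Psi_n=0$ and (\ref{comm}), we also have
\[z_n\langle u_n,\chi_{1/2}\Psi_n\rangle=\langle u_n,[H_0,\chi_{1/2}]\Psi_n\rangle-\langle f_n,\chi_{1/2}\Psi_n\rangle\to0.\]
Therefore $\Psi_n\to0$ in $L^2(B_1)$. By (\ref{nc}) and step1, $u_n\to u$ in $L^2_{-s}$. Hence $0\neq u\in L^2$.

\noindent(step3) Finally we show $u=0$. By (\ref{k2}) we may assume $D_{R_n}L\Pi_+U_n\to\Phi$. Lemma \ref{lag} (1), (\ref{k1}) and (\ref{nc}) show that $\Phi\in\Lambda$ and, for small $\rho$,
\[\|u-\Phi\|_{L^2(B_\rho)}\lesssim\rho^a,\qquad\|u\|_{L^2(B_\rho)}+\|\Phi\|_{L^2(B_\rho)}\lesssim\rho^{1/3}.\]
Fix $\tau\neq1$ and put $v=D_\tau u$ and $\Psi=D_\tau\Phi\in\Lambda$. They satisfy the same bounds, and $H_0v=\tau^{2m}zv$ away from the origin. We use the identity $\langle H_0((1-\chi_\rho)u),v\rangle=\langle(1-\chi_\rho)u,H_0v\rangle$, then Lemma \ref{lag} (3) and the skew-symmetry of $[H_0,\chi_\rho]$, and obtain
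\begin{align*}
(z-\tau^{2m}\bar z)\langle(1-\chi_\rho)u,v\rangle&=\langle[H_0,\chi_\rho]u,v\rangle\\
&=\langle[H_0,\chi_\rho]u,v-\Psi\rangle-\langle u-\Phi,[H_0,\chi_\rho]\Psi\rangle.
\end{align*}
By (\ref{comm}), the last line is $O(\rho^{-2m+1/3+a})=O(\rho^{1/12})$. Letting $\rho\to0$, we find $\langle u,D_\tau u\rangle=0$ for all $\tau\neq1$. Letting $\tau\to1$, we get $u=0$, which contradicts step2.
\end{proof}

For $R\in2^{\Z}$, set $I_R=(R^{-2m},4^mR^{-2m}]$ and $E_R=1_{I_R}(H)P_{\ac}$. These projections are mutually orthogonal and their sum is $P_{\ac}$.

\begin{corollary}\label{smooth}
Assume (\ref{V}). Then $P_{\pp}=1-P_{\ac}$ has finite rank and, uniformly in $R\in2^\Z$,
\[\|\langle x/R\rangle^{-s}e^{-itH}E_Rf\|_{L^2_tL^2_x}\lesssim R^m\|E_Rf\|_2.\]
\end{corollary}
\begin{proof}
By Theorem \ref{lap}, every nonzero eigenvalue has modulus in $J$. So the first claim follows from Theorem \ref{agmon} (3) and $\dim\cN<\infty$. Theorems \ref{kato} and \ref{lap} give the estimate for all but finitely many $R$.

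Fix one of the remaining $R$. Let $P_+$ be the projection onto the span of the eigenfunctions with positive eigenvalues. It is bounded on $L^2_{\pm s}$. By Theorem \ref{kato} with $A=\langle x\rangle^{-s}(1-P_+)$, it suffices to prove
\[\|u\|_{L^2_{-s}}\lesssim\|(H-z)u\|_{L^2_s}\quad\text{for }u\in W^{2m,2},\ P_+u=0,\ \re z\in I_R,\ 0<\im z\le1.\]
Otherwise we find such $u_n$ and $z_n\to z$ with $\|u_n\|_{L^2_{-s}}=1$, $(H-z_n)u_n\to0$ in $L^2_s$, and $u_n\to u$ weakly in $L^2_{-s}$. By (\ref{V}) and (\ref{int}), $Vu_n\to Vu$ in $L^2_s$. Hence $u_n\to u=-(H_0-z-i0)^{-1}Vu$ strongly in $L^2_{-s}$. So $u\neq0$, $P_+u=0$ and $Hu=zu$. If $\im z>0$, then $u\in W^{2m,2}$, which is impossible. If $z>0$, then $\im\langle u,Vu\rangle=0$ and $Vu\in L^2_1$, so $u\in L^2$ by Theorem \ref{agmon} (2). Then $u=P_+u=0$, again a contradiction.
\end{proof}

\section{Higher order Schr\"odinger equation}
In this section, we prove Theorem \ref{main}. The method of Rodnianski and Schlag \cite{RS}, adapted to orthonormal systems in \cite{Ho1} and \cite{Ho2}, requires that $|V|^{1/2}$ be $H_0$-smooth and $|V|^{1/2}P_{\ac}$ be $H$-smooth. Both may fail in our setting. We apply that method only in the region $|x|\ge R$ at energy $R^{-2m}$. The use of local smoothing to handle such a cutoff goes back to \cite{ST}, and cutoffs scaled with a low energy were used in \cite{BM}. In the first subsection, we decompose the propagator. In the next two subsections, we prove the sufficiency and the necessity. In the last subsection, we give examples.

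Fix an admissible pair and set
\[\theta=\frac{2m}q=\frac d2-\frac dr,\qquad\frac1{\tilde q}=\frac12-\frac1q,\qquad\frac1{\tilde r}=\frac12-\frac1r.\]
Then $0<\theta\le m$ and $\theta<d/2$. By (\ref{K}), condition (2) means that no $\phi\in\cN$ has order in $(-\theta,\theta]$, and $d/r'\notin K(H)$ means that none has order $-\theta$.

We say that a bounded operator $\mathcal T:L^2\to L^q_tL^r_x$ satisfies (OS) if (\ref{OS}) holds with $\mathcal Tf_n$ in place of $e^{-itH}P_{\ac}f_n$. It is enough to consider finite sums with $\nu_n\ge0$. A sum of two such operators again satisfies (OS). We use three known lemmas.

\begin{lemma}[Duality principle, \cite{FS}]\label{dual}
$\mathcal T$ satisfies (OS) if and only if
\[\|W\mathcal T\|_{\fS^{2\beta'}(L^2_x\to L^2_{t,x})}\lesssim\|W\|_{L^{\tilde q}_tL^{\tilde r}_x}\quad\text{for all }W.\]
\end{lemma}

\begin{lemma}[\cite{GK}, see also Section 2.2 of \cite{Ho2}]\label{trunc}
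Let $1<\alpha<\infty$. Suppose that an operator between $L^2$ spaces of Hilbert space valued functions on an interval has a strongly continuous kernel $k(t,t')$ and belongs to $\fS^\alpha$. Then restricting the kernel to $t'<t$, or to $t'>t$, increases the $\fS^\alpha$ norm by at most a factor $C_\alpha$.
\end{lemma}

\begin{lemma}[\cite{Cw}, Chapter 4 of \cite{Si}]\label{cwikel}
Let $2<p<\alpha\le\infty$. On $L^2(\R)$ we have
\[\|g_1(t)g_2(i\partial_t)\|_{\fS^p}\lesssim\|g_1\|_p\|g_2\|_p,\qquad\|g_1(t)g_2(i\partial_t)\|_{\fS^\alpha}\lesssim\|g_1\|_p\|g_2\|_{L^{p,\infty}}.\]
\end{lemma}

\subsection{\textbf{Decomposition of the propagator}}
In this subsection we assume condition (2). Then $\mu_+>\theta$, and we can choose
\[\theta\le\delta<\sigma<\min(\mu_+,d/2)\]
such that $\mu(\phi)\le-\delta$ on $\cN_0$, with $\delta>\theta$ if $d/r'\notin K(H)$. By (\ref{size}), $\cN_0\subset L^2$ and
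\begin{align}
|\phi(x)|\lesssim\langle x\rangle^{-d/2-\delta}\|\phi\|_2\quad\text{for }\phi\in\cN_0.\label{eig}
\end{align}
Fix $0<\eta<\min(\sigma-\theta,\delta,1)$ and set
\[\omega(x)=\min(|x|,|x|^{-1})^\eta,\qquad h(x)=\max(1,|x|^{\sigma-\eta-d/2}).\]
Then $\sum_{R\in2^\Z}\omega(x/R)\lesssim1$, $h\in L^r(B_1)$, and $h=1$ outside $B_1$. Take real-valued $\psi_1,\psi\in C_0^\infty((0,\infty))$ with $\psi_1=1$ near $[1,4^m]$ and $\psi=1$ near $\supp\psi_1$. For $R\in2^\Z$ and $f\in L^2$, define
\[u_R(t)=e^{-itH_R}D_RE_Rf,\qquad w_R=(1-\chi)u_R,\qquad G_R=(1-\chi)V_Ru_R+[H_0,\chi]u_R,\]
so that $(i\partial_t-H_0)w_R=G_R$. Put $\varphi_R=D_R\Pi_0D_R^{-1}u_R$ if $R\ge R_1$, and $\varphi_R=0$ otherwise. Finally define $b_R$ by
\begin{align}
u_R=\psi(H_0)w_R+\omega h\,b_R+\varphi_R.\label{dec}
\end{align}
All these functions depend linearly on $f$.

\begin{proposition}\label{pieces}
For all $q_0,r_0\in[2,\infty]$, we have uniformly in $R\in2^\Z$
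\[\|\langle x\rangle^{2m-s}G_R\|_{L^{q_0}_tL^{r_0}_x}+R^\delta\|\varphi_R\|_{L^2_tL^2_x}+\|b_R\|_{L^{q_0}_tL^{r_0}_x}\lesssim\|E_Rf\|_2.\]
\end{proposition}
\begin{proof}
We drop the index $R$ from $u,w,G,\varphi,b$. The spectral support of $u(t)$ with respect to $H_R$ lies in $[1,4^m]$. So we may define
\[N(t)=\sum_{j=-1}^{j_0}\|H_R^ju(t)\|_{L^2_{-s}},\]
and Corollary \ref{smooth} gives $\|N\|_{2}+\|N\|_\infty\lesssim\|E_Rf\|_2$. By (\ref{int}) on balls of radius $1/2$, $|\partial_x^\alpha u(t,x)|\lesssim\langle x\rangle^sN(t)$ for $|x|\ge1$ and $|\alpha|<2m$. Hence, by (\ref{VR}), the $L^2_x$ and $L^\infty_x$ norms of $\langle x\rangle^{2m-s}G(t)$ are $O(N(t))$. This proves the bound for $G$.

Let $R\ge R_1$ and fix $t$. By (\ref{k3}) and (\ref{eig}),
\begin{align}
\|u-\varphi\|_{L^2(B_\rho)}\lesssim\rho^\sigma N\quad(R^{-1}\le\rho\le1),\qquad|\varphi(x)|\lesssim R^{-\delta}|x|^{-d/2-\delta}\|\varphi\|_2.\label{two}
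\end{align}
Since $R\ge2R_0$ and $H_R\varphi=0$,
\[\|\varphi\|_2^2\lesssim\langle\varphi,\chi_{1/2}\varphi\rangle=\langle H_R^{-1}u,[H_0,\chi_{1/2}]\varphi\rangle-\langle u-\varphi,\chi_{1/2}\varphi\rangle.\]
We use (\ref{comm}) for the first term, and for the second we split $B_1$ into $B_{1/R}$ and dyadic annuli. By (\ref{two}), the right-hand side is bounded by a constant times
\[\Big(R^{-\delta}+R^{-\sigma}+\sum_{\rho\in2^\Z,\ R^{-1}<\rho\le1}\rho^\sigma(R\rho)^{-\delta}\Big)N\|\varphi\|_2\lesssim R^{-\delta}N\|\varphi\|_2.\]
Thus $\|\varphi(t)\|_2\lesssim R^{-\delta}N(t)$, which proves the bound for $\varphi$.

It remains to estimate
\begin{align}
\omega h\,b=\chi(u-\varphi)-(1-\chi)\varphi+(1-\psi(H_0))w.\label{b}
\end{align}
Note that $\omega h=|x|^{\sigma-d/2}$ in $B_1$ and $\omega h=|x|^{-\eta}$ outside. We claim
\begin{align}
|(u-\varphi)(t,x)|\lesssim|x|^{\sigma-d/2}N(t)\quad\text{for }|x|\le2.\label{pt}
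\end{align}
If $R<R_1$, then $V_R$ is uniformly bounded and (\ref{int}) gives this directly. If $R\ge R_1$, set $\rho=|x|+R^{-1}$. On the ball of radius $\rho/2$ around $x$ we have $\rho^{2m}|V_R|\lesssim1$. So the rescaled form of (\ref{int}) gives
\[|(u-\varphi)(t,x)|\lesssim\rho^{-d/2}\Big(\|u-\varphi\|_{L^2(B_{2\rho})}+\sum_{j=1}^{j_0}\rho^{2mj}\|H_R^ju\|_{L^2(B_{2\rho})}\Big)\lesssim\rho^{\sigma-d/2}N(t).\]
Here we have used $\sigma<2m$, together with (\ref{two}) if $2\rho\le1$ and $\|\varphi\|_2\lesssim N$ otherwise. Since $\sigma<d/2$, (\ref{pt}) follows. By (\ref{pt}) and (\ref{two}), the first two terms in (\ref{b}) contribute $O(\langle x\rangle^{\eta-\delta-d/2}N(t))$ to $b$, which is acceptable because $\eta<\delta$.

For the last term, we use $\psi_1(i\partial_t)w=w$ and obtain
\[(1-\psi(H_0))w=p(i\partial_t,-i\nabla)G,\qquad p(\lambda,\xi)=\frac{\psi_1(\lambda)(1-\psi(|\xi|^{2m}))}{\lambda-|\xi|^{2m}}.\]
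The function $p$ is smooth, compactly supported in $\lambda$, and a symbol of order $-2m$ in $\xi$. Hence its convolution kernel $k$ satisfies $\langle x\rangle k\in L^1(\R^{1+d})$. Since $(\omega h)^{-1}\le\langle x\rangle\le\langle x\rangle^{2m-s}$, Young's inequality and the bound for $G$ finish the proof.
\end{proof}

\subsection{\textbf{Sufficiency}}
\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
Assume (1), (2) and (3). As is well known (see \cite{BLN}), (1) implies
\begin{align}
\beta\le\min(q,r)/2.\label{beta}
\end{align}
Indeed, take $n$ space translates $f(\cdot-x_j)$ or time translates $e^{it_jH_0}f$ of a normalized $f$. As their separation tends to infinity, they become orthonormal, and the norm of their density tends to a positive constant times $n^{2/r}$ or $n^{2/q}$ respectively.

Set $\cS_RF(t,x)=R^{-d/2}F(R^{-2m}t,x/R)$. This map preserves the $L^q_tL^r_x$ norm and multiplies the $L^2_tL^2_x$ norm by $R^m$. Put $P_R=\psi(R^{2m}H_0)$. By (\ref{dec}),
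\[\sum_Re^{-itH}E_Rf=\sum_RP_R\cS_Rw_R+\sum_R\cS_R(\omega hb_R)+\sum_R\cS_R\varphi_R=:\mathcal T_1f+\mathcal T_2f+\mathcal T_3f,\]
where $R$ runs over a finite subset of $2^\Z$. By Fatou's lemma, it suffices to prove (OS) for each $\mathcal T_j$ with a constant independent of this subset.

\noindent(step1) We treat $\mathcal T_1$ by the perturbation argument of \cite{Ho1}. Define $S:L^2\to L^2$, $Y:L^2\to\ell^2L^2$ and $F:L^2\to L^2_t\ell^2L^2$ by
\[S=\sum_RP_R(1-\chi_R)E_R,\quad Yg=\{R^{-m}\langle x/R\rangle^{-s}P_Rg\}_R,\quad Ff=\{R^{-m}\cS_R(\langle x\rangle^sG_R)\}_R.\]
The Duhamel formula for $w_R$ reads
\[\mathcal T_1f(t)=e^{-itH_0}Sf-i\int_0^te^{-i(t-t')H_0}Y^*(Ff)(t')\,dt'.\]
We have $\|S\|\lesssim1$ by the almost orthogonality of the $P_R$, and $\|F\|\lesssim1$ by Proposition \ref{pieces}. Corollary \ref{smooth} with $V=0$ gives
\[\|Ye^{-itH_0}g\|^2_{L^2_t\ell^2L^2}\lesssim\sum_R\|P_Rg\|_2^2\lesssim\|g\|_2^2.\]
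By duality, $v\mapsto\int_0^{\pm\infty}e^{it'H_0}Y^*v(t')dt'$ is bounded from $L^2_t\ell^2L^2$ to $L^2$.

Suppose $\beta>1$, so that $q>2$, and let $W\in C_0^\infty(\R^{1+d})$. By (1) and Lemma \ref{dual}, the $\fS^{2\beta'}$ norms of $We^{-itH_0}S$ and of $v\mapsto W\int_0^{\pm\infty}e^{-i(t-t')H_0}Y^*v(t')dt'$ are $O(\|W\|_{L^{\tilde q}_tL^{\tilde r}_x})$. Lemma \ref{trunc} on each half line allows us to replace $\pm\infty$ by $t$. By density and Lemma \ref{dual}, $\mathcal T_1$ satisfies (OS).

If $\beta=1$ and $q>2$, we only need the boundedness into $L^q_tL^r_x$, and the same replacement is given by the Christ-Kiselev lemma \cite{CK}.

If $q=2$, then $\beta=1$, $d>2m$ and $r=\frac{2d}{d-2m}$. Since $2m-s>m$, we have $L^2_{2m-s}\subset L^{r'}$. The free endpoint Strichartz estimate (\cite{KT}, \cite{MY}) gives
\[\|w_R\|_{L^2_tL^r_x}\lesssim\|w_R(0)\|_2+\|G_R\|_{L^2_tL^{r'}_x}\lesssim\|E_Rf\|_2.\]
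Then the Littlewood-Paley inequality yields $\|\mathcal T_1f\|_{L^2_tL^r_x}^2\lesssim\sum_R\|w_R\|^2_{L^2_tL^r_x}\lesssim\|f\|_2^2$.

\noindent(step2) We turn to $\mathcal T_2$. Let $b_{R,n}$ be $b_R$ for $f=f_n$, and set
\[Q=\sum_n\nu_n|\mathcal T_2f_n|^2,\qquad Q_R=\sum_n\nu_n|\cS_R(hb_{R,n})|^2.\]
By Minkowski's inequality, $Q^{1/2}\le\sum_R\omega(x/R)Q_R^{1/2}\lesssim\max_RQ_R^{1/2}$. Hence $Q^\beta\lesssim\sum_RQ_R^\beta$. The case $q_0=r_0=\infty$ of Proposition \ref{pieces}, applied to linear combinations of the $f_n$, gives $\sum_n|b_{R,n}|^2\lesssim1$ almost everywhere. So H\"older's inequality implies
\[\Big(\sum_n\nu_n|b_{R,n}|^2\Big)^\beta\lesssim\sum_n\nu_n^\beta|b_{R,n}|^2.\]
By (\ref{beta}), we may use the triangle inequality in $L^{q/(2\beta)}_tL^{r/(2\beta)}_x$, and we obtain
\[\|Q\|^\beta_{L^{q/2}_tL^{r/2}_x}\lesssim\sum_R\|Q_R\|^\beta_{L^{q/2}_tL^{r/2}_x}\lesssim\sum_R\sum_n\nu_n^\beta\|h^\beta b_{R,n}\|^2_{L^{q/\beta}_tL^{r/\beta}_x}.\]
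Since $h\in L^r(B_1)$ and $h=1$ elsewhere, Proposition \ref{pieces} gives
\[\|h^\beta b_{R,n}\|_{L^{q/\beta}_tL^{r/\beta}_x}\lesssim\|b_{R,n}\|_{L^{q/\beta}_tL^\infty_x}+\|b_{R,n}\|_{L^{q/\beta}_tL^{r/\beta}_x}\lesssim\|E_Rf_n\|_2.\]
As $\sum_R\|E_Rf_n\|_2^2\le1$, we conclude that $\mathcal T_2$ satisfies (OS).

\noindent(step3) Only $R\ge R_1$ contribute to $\mathcal T_3$. The function $\cS_R\varphi_R=\Pi_0e^{-itH}E_Rf$ takes values in $\cN_0$, its spectral support with respect to $i\partial_t$ lies in $\overline{I_R}$, and its $L^2_tL^2_x$ norm is $O(R^{m-\delta}\|E_Rf\|_2)$. Let $\{\phi_j\}$ be an orthonormal basis of $\cN_0$. By Plancherel's theorem in $t$,
\[\mathcal T_3f(t,x)=\sum_j(g(i\partial_t)C_jf)(t)\,\phi_j(x),\qquad g(\lambda)=\lambda^{\frac{\delta-m}{2m}}1_{(0,4^m]}(\lambda),\]
with uniformly bounded operators $C_j:L^2(\R^d)\to L^2(\R)$. The operator $c\mapsto W(t,x)c(t)\phi_j(x)$ has the same modulus as the multiplication by $W_j(t)=\|W(t)\phi_j\|_2$, and $W_j(t)\le\|W(t)\|_{\tilde r}\|\phi_j\|_r$. So by Lemma \ref{dual} it suffices to show
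\[\|W_j(t)g(i\partial_t)\|_{\fS^{2\beta'}}\lesssim\|W_j\|_{\tilde q}.\]
Note that $\frac{\delta-m}{2m}=\frac{\delta-\theta}{2m}-\frac1{\tilde q}$. If $q=2$, then $g$ is bounded and $2\beta'=\tilde q=\infty$. If $\beta<q/2$, then $g\in L^{\tilde q,\infty}$ and $2\beta'>\tilde q$. If $\beta=q/2>1$, then $2\beta'=\tilde q$, and $g\in L^{\tilde q}$ because (3) gives $\delta>\theta$. The first case is trivial and the others follow from Lemma \ref{cwikel}.
\end{proof}

\subsection{\textbf{Necessity}}
\begin{proof}[Proof of the necessity in Theorem \ref{main}]
Assume (\ref{OS}).

\noindent(step1) By scaling, (\ref{OS}) holds for each $H_R$ with the same constant. As $R\to0$, we have $\|V_R\|_\infty\to0$. Also $D_RP_{\pp}D_R^{-1}\to0$ strongly, since $P_{\pp}$ has finite rank and $D_R^{-1}\to0$ weakly. Hence $e^{-itH_R}P_{\ac}(H_R)f\to e^{-itH_0}f$ in $L^2$, locally uniformly in $t$. Fatou's lemma gives (1).

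\noindent(step2) We exclude orders in $[0,\theta]$. For $f\in W^{2m,2}$ and $u(t)=e^{-itH}P_{\ac}f$, averaging $u(0)=u(t)-\int_0^t\partial_tu$ over $[0,T]$ gives
\[\|u(0)\|_r\le T^{-1/q}\big(\|u\|_{L^q_tL^r_x}+T\|\partial_tu\|_{L^q_tL^r_x}\big).\]
With $T=R^{2m}$, the single function case of (\ref{OS}) yields
\begin{align}
\|P_{\ac}f\|_r\lesssim R^{-\theta}(\|f\|_2+R^{2m}\|Hf\|_2)\quad\text{for all }R>0.\label{GN}
\end{align}
Suppose $\phi\in\cN$ has order $\mu\in[0,\theta]$. Taking $f=\chi_R\phi$ and using (\ref{comm}) and (\ref{size}), we get for $R\ge2$
\[\|\chi_R\phi-P_{\pp}(\chi_R\phi)\|_r\lesssim R^{-\theta}(R^\mu+\sqrt{\log R}).\]
The range of $P_{\pp}$ is finite dimensional, and it lies in $L^2\cap L^\infty$ by (\ref{int}). The functions $P_{\pp}(\chi_R\phi)$ are bounded in $L^r$ on each fixed ball. So along a sequence $R\to\infty$ they converge to some $v$ in this range. If $\mu<\theta$, Fatou's lemma gives $\phi=v\in L^2$, contrary to (\ref{size}). If $\mu=\theta$, it gives $\phi\in L^r$. This is also impossible, since $\|\phi\|_{L^r(A_\rho)}\gtrsim\rho^{-\theta}\|\phi\|_{L^2(A_\rho)}\gtrsim1$ for large $\rho$.

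\noindent(step3) Suppose $\phi\in\cN$ has finite order $\mu<0$ and leading term $\Phi$. Then $\phi$ is an eigenfunction. Since $P_{\pp}$ has finite rank, there is $g\in C_0^\infty$ with $P_{\pp}g=\phi$. Take $F\in C_0^\infty(A_1)$ with $\langle F,\Phi\rangle\neq0$ and put $f_R=D_R^{-1}F$. For large $R$, $f_R$ and $g$ have disjoint supports. So (\ref{VR}) and Lemma \ref{asym} give
\begin{align}
\|f_R\|_2+R^{2m}\|Hf_R\|_2\lesssim1,\qquad|\langle P_{\ac}f_R,g\rangle|=|\langle f_R,\phi\rangle|\approx R^\mu.\label{test}
\end{align}
Comparing with (\ref{GN}), we find $\mu\le-\theta$. Together with step2, this proves (2).

\noindent(step4) Let $\beta=q/2>1$. We show that $\mu<-\theta$ in step3. Let $k(\lambda)d\lambda$ be the spectral measure of $P_{\ac}g$, and define $\Gamma_Tf(t)=1_{[0,T]}(t)\langle e^{-itH}P_{\ac}f,g\rangle$. Lemma \ref{dual} with $W=1_{[0,T]\times\supp g}$ gives $\|\Gamma_T\|_{\fS^{2\beta'}}^{2\beta'}\lesssim T$, since $2\beta'=\tilde q$. For $e_\lambda(t)=T^{-1/2}e^{-it\lambda}1_{[0,T]}(t)$, we have
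\[\|\Gamma_T^*e_\lambda\|_2^2=2\pi(k*\mathcal F_T)(\lambda),\qquad\mathcal F_T(\lambda)=\frac1{2\pi T}\Big|\int_0^Te^{it\lambda}dt\Big|^2.\]
The system $\{e_{\lambda+2\pi n/T}\}_{n\in\Z}$ is orthonormal, so
\[\sum_{n\in\Z}\big((k*\mathcal F_T)(\lambda+2\pi n/T)\big)^{\beta'}\lesssim T.\]
Integrating over $\lambda\in[0,2\pi/T]$, we get $\|k*\mathcal F_T\|_{\beta'}\lesssim1$. The Fej\'er kernels $\mathcal F_T$ form an approximate identity, hence $k\in L^{\beta'}$. Now $2\theta=2m/\beta$ and $1<\beta<\infty$, so $R^{2\theta}(1+R^{2m}\lambda)^{-2}\to0$ weakly in $L^\beta(0,\infty)$ as $R\to\infty$. By (\ref{test}) and the Cauchy-Schwarz inequality,
\[R^{2\mu}\lesssim\|(1+R^{2m}H)f_R\|_2^2\int_0^\infty\frac{k(\lambda)}{(1+R^{2m}\lambda)^2}\,d\lambda=o(R^{-2\theta}).\]
Thus $\mu<-\theta$, which is (3).
\end{proof}

\subsection{\textbf{Examples}}
Every decay rate allowed by (\ref{K}) occurs when $d\ge2$.

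\begin{example}\label{ex}
Let $d\ge2$ and let $\kappa\ge\max(1,d-2m)$ be an integer. Then $\kappa\in K(H)$ for some radial $V\in C_0^\infty$.
\end{example}
\begin{proof}
Set $n=\kappa-d+2m\ge0$ and $p(x)=\re(x_1+ix_2)^n$. Take a smooth positive function $g$ on $[0,\infty)$ which is constant near $0$ and equals $\rho^{2m-d-2n}$ for $\rho\ge1$. Since $p$ is a homogeneous harmonic polynomial, $\Delta(p(x)g(|x|))=p(x)(\Delta_{d+2n}g)(|x|)$, where $\Delta_{d+2n}$ is the radial Laplacian in dimension $d+2n$. Moreover $(-\Delta_{d+2n})^mg=0$ for $\rho>1$. So $V(x)=-((-\Delta_{d+2n})^mg)(|x|)/g(|x|)$ belongs to $C_0^\infty$. The function $\phi=p(x)g(|x|)$ solves $H\phi=0$ and is homogeneous of degree $-\kappa$ for $|x|\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
If $d=1$, then $[d/r,d/r']$ contains no integer. If $d\ge6m$, each $\kappa\in K(H)$ satisfies
\[\kappa\ge d-2m\ge d/2+m\ge d/2+\theta=d/r',\]
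and the last inequality is strict unless $q=2$. So (2) and (3) are automatic in both cases. If $2\le d<6m$, apply Example \ref{ex} with $\kappa=\max(\lceil d/2\rceil,d-2m)$. Since $0\le\kappa-d/2<\min(m,d/2)$, there is an admissible pair with $\theta>\kappa-d/2$. For this pair (2) fails, while the free Strichartz estimate holds.
\end{proof}

\appendix
\section{Weighted estimate for polyharmonic equation}
In this section, we recall the standard proof of Lemma \ref{kon}.

\begin{proof}[Proof of Lemma \ref{kon}]
Put $y=\log|x|$ and expand in spherical harmonics of degree $n\ge0$ (only $n=0,1$ if $d=1$). On the components of degree $n$, the operator $|x|^{2m}H_0$ acts as $p_n(\partial_y)$, where
\[p_n(\zeta)=(-1)^m\prod_{j=0}^{m-1}(\zeta-2j-n)(\zeta-2j+n+d-2).\]
The zeros of $p_n$ are integers of multiplicity at most two. The negative zeros are simple and at most $2m-d$. A given integer is a zero of only finitely many $p_n$. Since $\cP_\mu$ corresponds to the zero $\zeta=\mu-d/2$, we obtain (1).

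By Plancherel's theorem, the transform $u\mapsto\int_\R e^{-\zeta y}u\,dy$ identifies $X_\gamma$ with the space of square integrable $L^2(S^{d-1})$-valued functions on the line $\re\zeta=\gamma-d/2$. On this line $|p_n(\zeta)|\ge\mathrm{dist}(\gamma,M)^{2m}$ for all $n$. Dividing the transform of $|x|^{2m}f$ by $p_n$, we obtain (2).

In the situation of (3), this transform is holomorphic between the two lines. Shifting the contour in each component, we see that $\mathcal G_\gamma f-\mathcal G_{\gamma'}f$ is a sum of residues at the zeros of the $p_n$ in the strip. There are finitely many of them, and a residue at $\zeta=\mu-d/2$ belongs to $\cP_\mu$.
\end{proof}

\end{document}
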